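# From One Round to Many: the Linkage Principle in Sequential Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linkage principle says that a seller facing bidders with affiliated signals gains by committing to release information. Milgrom and Weber proved it for a single round and left the revenue theory of sequential sales unfinished. We determine when the principle holds in their symmetric model with unit demand. In sequential first-price auctions it holds for any number of bidders and units: announcing any further winning bid, or disclosing the seller's signal, weakly raises revenue. In sequential second-price auctions it fails. With three bidders and two units, disclosing an affiliated signal can strictly lower revenue, and so can announcing the winning bid. Disclosing the signal is again beneficial once all winning bids are announced. Finally, we give the complete revenue ranking of the four standard sequential formats and the two simultaneous sealed-bid formats. Five inequalities always hold, and every inequality they do not imply is false.

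**Keywords:** sequential auctions; affiliation; linkage principle; information disclosure

**JEL Classification:** D44; D47; D82

## 1. Introduction

Wine, livestock and flowers are routinely sold in identical lots, one after another. The seller in such a market chooses what to tell the bidders as well as how to price each lot. For a single lot, theory gives firm advice. If bidders are symmetric and their signals are affiliated, a commitment to publish information cannot lower expected revenue (Milgrom and Weber, 1982).

A sequence of lots creates a tension that a single lot does not. Information released for a late round changes the value of waiting, and hence the bids in every earlier round. *We ask whether transparency still pays once this feedback is counted, and how the standard formats then rank in revenue.*

Two kinds of information are at stake.

**Winning Bids.** The seller can announce the winning bid after a round. This reveals the signal of a bidder who has left.

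**Seller Information.** The seller can publish an appraisal before bidding starts. This is the disclosure covered by the classical principle.

**Auction Model.** We use the model of Milgrom and Weber (2000). A format specifies a pricing rule for each round, the rounds whose winning bids are announced, and whether the seller's signal is published. We construct an increasing equilibrium for every format, so that any two can be compared.

**Revenue Analysis.** A first-price format earns no more than any format that announces at least the same winning bids (Theorem 1). First-price revenue is therefore monotone in disclosure. Second-price revenue is not: both kinds of information can strictly hurt the seller (Theorem 2). These results lead to a complete ranking of the six standard formats (Theorem 3).

**Literature Review.** This paper draws on three bodies of work.

The first concerns sequential auctions with affiliation. Milgrom and Weber (2000), written in 1982, derive the equilibrium and the upward price drift of the first-price auction with announcements. Weber (1983) reports this work and its comparison with the discriminatory auction. The 1999 foreword to Milgrom and Weber's paper explains that the results for other formats were only sketched, and that the proofs for formats without announcements could not be completed.

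The closest later work is Mezzetti, Pekeč and Tsetlin (2008). They solve the two-round uniform-price auction with and without announcements, and identify a *lowballing* effect that depresses the first price. They show that the single-round uniform-price auction beats the sequential one without announcements, and that the comparison with announcements can go either way. We extend their inequality to any number of one-unit rounds, and our counterexamples use their equilibria. To our knowledge, Theorems 1 and 2 and the completeness of the ranking are new.

The second body of work finds failures of the linkage principle under multi-unit demand (Perry and Reny, 1999), budget constraints (Fang and Parreiras, 2003) and asymmetry (Krishna, 2009). Our counterexamples keep every assumption of the classical theorem on the bidders. The only change is that two units are sold in turn.

The third studies disclosure of bid histories. Revealing losing bids invites concealment and can destroy monotone equilibria (Cai, Wurman and Chao, 2007; Bergemann and Hörner, 2018). A related study is the analysis of Ethereum block auctions by Liu, Zhang, Cong, Li and Wang (2026). They treat an early bid as both a payment and a signal, and judge a disclosure rule by its effect on the bids that precede it. Our analysis has parallels with that view and with two of their devices: splitting a first-price payment across stages, and writing a joint deviation as a sum of terms that are optimized separately. In their problem the terms separate automatically. In ours they are coupled by the round in which the bidder wins, and affiliation is what decouples them. The covariance step in our revenue comparisons is the classical linkage argument. The new element is to apply it to all tail sums of payments at once.

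**Roadmap.** Section 2 defines the game and Section 3 constructs its equilibrium. Section 4 studies disclosure, Section 5 ranks the formats, and Section 6 concludes. The appendices contain full proofs.

## 2. Sequential Auction Game

There are $n$ risk-neutral bidders with unit demand and $k$ identical units, where $2\le k<n$. Bidder $i$ observes $X_i$ and the seller observes $S$. There is no discounting and no reserve price.

**Assumption 1 (Symmetric affiliated model).** The vector $(X_1,\dots,X_n,S)$ has a positive, continuously differentiable density $f$ on $[0,1]^{n+1}$. The density is symmetric in the bidders' signals, and $\log f$ is supermodular. Bidder $i$'s value is $u(X_i,X_{-i},S)$, where $u$ is continuous, nonnegative, nondecreasing, symmetric in $X_{-i}$, and strictly increasing in $X_i$.

**Definition 1 (Format).** A format consists of a pricing rule for each round (first-price or second-price), a set $J\subseteq\{1,\dots,k-1\}$, and an indicator $\sigma\in\{0,1\}$. The seller commits to it before observing $S$. The timeline is:

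1. If $\sigma=1$, the seller publishes $S$.
2. In round $t=1,\dots,k$, the remaining bidders submit sealed bids. The highest bidder gets one unit, pays according to that round's rule, and leaves.
3. If $t\in J$, the winner's bid is announced. Losing bids are never revealed.

**Standard Formats.** The following four have $\sigma=0$.

| | No announcements | All winning bids announced |
|---|---|---|
| First-price | FN | FA |
| Second-price | SN | SA |

We also consider two single-round auctions of all $k$ units. In the discriminatory auction D, each winner pays his bid. In the uniform-price auction U, each winner pays the highest losing bid.

**Notation.** Fix a bidder with signal $X$ and value $V$. Let $Y_1>\dots>Y_{n-1}$ be his opponents' signals, and set $Y_0=1$. Write $X_{(j)}$ for the $j$-th highest of all $n$ signals.

If the opponents use increasing strategies and he loses the first $t-1$ rounds, the public *record* is
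$$H_t=\big((Y_j)_{j\in J,\,j<t},\ S\text{ if }\sigma=1\big).$$
Let $\omega(h)$ be the last announced signal in the record $h$, with $\omega(h)=1$ if there is none.

## 3. Equilibrium Analysis

### 3.1 Bidding under an arbitrary disclosure policy

For $z\le Y_{t-1}$, let $\rho_t(z)$ be the distribution function of $Y_t$ at $z$ divided by its density, both conditional on $(X,S,Y_1,\dots,Y_{t-1})$. Put
$$\bar\rho_t(z,h)=E[\rho_t(z)\mid X=Y_t=z,\ H_t=h].$$

We define bids backward on the domain $0\le z\le\omega(h)$. Start from $C_{k+1}=V$ and set
$$m_t(z,h)=E[C_{t+1}\mid X=Y_t=z,\ H_t=h].\tag{1}$$
In a second-price round, let
$$b_t=m_t,\qquad C_t=b_t(Y_t,H_t).\tag{2}$$
In a first-price round, let $b_t(0,h)=m_t(0,h)$ and
$$b_t(z,h)=\int_0^z m_t(w,h)\,d_w\exp\Big(-\int_w^z\frac{dr}{\bar\rho_t(r,h)}\Big),\qquad C_t=b_t(Y_{t-1},H_t).\tag{3}$$
For $t\le k$, $C_t$ is the price of unit $t$ for a bidder who imitates the previous winner's signal.

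**Proposition 1 (Equilibrium).** *In every format, each $b_t$ is continuous, strictly increasing in $z$, and nondecreasing in $h$. It is a symmetric Bayes–Nash equilibrium for a bidder with signal $x$ to bid $b_t(\min\{x,\omega(h)\},h)$ in round $t$.*

The proof writes the payoff of any deviation as a sum of $k$ terms. Term $t$ is the gain from buying in round $t$ rather than later, counted on the event that the bidder has won by round $t$. That event is more likely when the opponents' signals are low, which is when the gain is small. A deviation therefore cannot profit from the information it generates. Appendix A gives the details.

All revenue statements refer to this equilibrium. For D and U we use the standard symmetric equilibria (Weber, 1983; Milgrom and Weber, 2000), recalled in Appendix B.1.

### 3.2 A revenue identity

Let $\pi$ be the bidder's total equilibrium payment, and let $\ell=\partial_x\log f(X,Y,S)$.

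**Lemma 1 (Revenue identity).** *In every format, and in D and U, expected revenue is*
$$\mathrm{Rev}=\mathrm{Rev}_0+n\,E[(1-X)\,\pi\,\ell],\tag{4}$$
*where $\mathrm{Rev}_0$ depends on the model but not on the format.*

Formats thus differ only in how payments move with $\ell$, which increases with the opponents' signals. Appendix B.1 proves the lemma.

## 4. Disclosure and Revenue

### 4.1 Where the linkage principle holds

**Theorem 1 (First-price comparison).** *Let $B$ use the first-price rule in every round, with announced set $J$ and $\sigma=0$. Let $A$ be any format whose announced set contains $J$. Then a bidder with any given signal pays weakly more in expectation under $A$ than under $B$.*

*Proof sketch.* Cut the rounds into blocks at the announcements of $B$. Within a block, a given bidder's price under $B$ depends only on the round in which he wins. Under $A$ it also rises with the opponents' signals within each round, which adds covariance with $\ell$.

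This alone does not rank the formats, because $A$ also moves payments between rounds. We therefore track the excess payment under $A$ from round $t$ to the end of the block, for every $t$. These tail sums satisfy a triangular system of differential inequalities with nonnegative off-diagonal coefficients, so they stay nonnegative. The highest possible signal wins the first round of a block for sure, and this passes the comparison to the preceding block. See Appendix B.2. ∎

**Corollary 1 (Monotone disclosure).** *In sequential first-price auctions, revenue is nondecreasing in $J$ and in $\sigma$. Among these formats, full transparency is optimal.*

Comparisons that start from $\sigma=0$ are cases of Theorem 1. For two formats with $\sigma=1$, apply the theorem conditionally on $S$.

**Proposition 2 (Second price with announcements).** *In SA, publishing $S$ weakly raises the expected price in every round.*

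With all winning bids announced, each round can be compared conditionally on its full history. Appendix B.3 gives the induction.

### 4.2 Where it fails

**Theorem 2 (Failure under second price).** *Let $n=3$ and $k=2$.*

1. *There is a model satisfying Assumption 1 in which announcing the winning bid strictly lowers second-price revenue: $\mathrm{Rev}(\mathrm{SA})<\mathrm{Rev}(\mathrm{SN})$.*
2. *There is a model satisfying Assumption 1 in which publishing $S$ strictly lowers the revenue of SN.*

*Proof sketch.* Information raises the expected second-round price, as in the single-round theory. The first-round bid, however, is a forecast of that price *conditional on a tie for first place*. This forecast can put far more than their true weight on states in which the lowest signal is small and the released information is bad news.

We choose values so that the information matters only when the lowest signal is small. The first price then falls by more than the second rises. Appendix C gives both constructions. ∎

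## 5. The Complete Revenue Ranking

Write $A\preceq B$ if $\mathrm{Rev}(A)\le\mathrm{Rev}(B)$ in every model satisfying Assumption 1, for all $n>k\ge2$.

**Theorem 3 (Complete ranking).** *We have*
$$\mathrm D\preceq\mathrm{FN}\preceq\mathrm{FA}\preceq\mathrm{SA}
\qquad\text{and}\qquad
\mathrm{FN}\preceq\mathrm{SN}\preceq\mathrm U .$$
*Every other inequality between two of these six formats either follows by transitivity or fails in some model with $n=3$ and $k=2$.*

Three of the five links are cases of Theorem 1. Completeness rests mainly on two examples: SN can beat SA, and FA can beat U. Hence neither of FA and SA is comparable with either of SN and U. Appendix D proves the theorem.

## 6. Conclusion and Future Work

In sequential sales, the case for transparency depends on the pricing rule. Under first-price rules, the seller should announce every winning bid and publish her signal. Under second-price rules, either step can cost her revenue, because of how early bidders anticipate it.

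Three questions remain. First, our counterexamples establish a strict loss but do not bound how large it can be. Second, they use interdependent values, and we do not know whether the failure occurs with affiliated private values and three or more units. Third, we compare exact announcements in the increasing equilibrium. Noisy announcements and other equilibria are not covered.

# Appendix

## A. Proofs for the Equilibrium

### A.1 Affiliation tools

The density of $(X,Y,S)$ is $g=(n-1)!\,f$ on the region where $y$ is ordered, and it is affiliated. A *box* is an event that restricts each coordinate to an interval, possibly a single point. The first two facts below are from Milgrom and Weber (1982, Theorems 2, 5 and 23).

**(F1)** The expectation of a bounded nondecreasing function, conditional on a box, is nondecreasing in the endpoints of the box.

**(F2)** Conditional on a box, two bounded nondecreasing functions have nonnegative covariance.

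Neither fact needs monotonicity in coordinates that are held at one fixed value throughout.

**(F3)** The expectation of a continuous function, given some of the coordinates, is continuous in those coordinates, including where they coincide. To see this, rescale each gap between given order statistics to $[0,1]$. The conditional density of the rescaled variables is proportional to $f$ at the corresponding point, which is positive and continuous in the given values. We always use these versions of conditional expectations.

**(F4)** Explicitly,
$$\rho_t(z)=\frac{\int_{[0,z]^{n-t}}f(X,Y_{<t},w,S)\,dw}{(n-t)\int_{[0,z]^{n-t-1}}f(X,Y_{<t},z,w,S)\,dw}.$$
So $\rho_t(z)/z$ is continuous and lies between two positive constants.

Integrating out coordinates preserves log-supermodularity (Karlin and Rinott, 1980). Hence, for $w_0\le z$, the ratio of $\int f(X,Y_{<t},w_0,w,S)\,dw$ to $\int f(X,Y_{<t},z,w,S)\,dw$ is nonincreasing in $(X,Y_{<t},S)$, where both integrals run over $[0,z]^{n-t-1}$. Integrating over $w_0\in[0,z]$ shows that $\rho_t(z)$ is nonincreasing in these variables. By (F1), $\bar\rho_t$ is nonincreasing in $h$.

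Finally, $\ell$ is bounded, and it is nondecreasing in $(Y,S)$ because $\log f$ is supermodular.

### A.2 Proof of Proposition 1

*Step 1: Monotonicity.* We use backward induction. The variable $C_{t+1}$ is continuous and nondecreasing in $(X,Y,S)$. So $m_t$ is continuous and nondecreasing by (F3) and (F1).

For strictness, take $z<z'$. In the function that defines $C_{t+1}$, which is $u$ or $b_{t+1}$, replace the first argument $w$ by $\min\{w,z\}$. The resulting variable is nondecreasing and at most $C_{t+1}$. It equals $C_{t+1}$ when $X=Y_t=z$, and it is strictly smaller with positive probability when $X=Y_t=z'$. By (F1), $m_t(z,h)<m_t(z',h)$. This settles second-price rounds.

In a first-price round, the exponential in (3) is a continuous distribution function of $w$ on $[0,z]$, by the bounds in (F4). It shifts mass upward as $h$ rises. Hence $b_t$ is nondecreasing in $h$, and $b_t<m_t$ for $z>0$. Continuity follows by dominated convergence. Differentiating (3) gives
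$$\bar\rho_t\,\partial_z b_t=m_t-b_t>0.\tag{5}$$
Since every $b_t$ is strictly increasing, announced bids reveal the winners' signals.

*Step 2: Stage costs.* Let $\mathcal F_t$ be generated by $(X,S,Y_1,\dots,Y_t)$. Define $c_{k+1}=V$ and
$$c_t=\begin{cases}b_t(Y_t,H_t)&\text{in a second-price round},\\ b_t(Y_t,H_t)+\rho_t(Y_t)\,\partial_z b_t(Y_t,H_t)&\text{in a first-price round}.\end{cases}$$
These variables are bounded, by (5) and (F4).

In a first-price round, let $G$ be the distribution function of $Y_t$ given $\mathcal F_{t-1}$. Then $(b_tG)'=(b_t+\rho_t\,\partial_zb_t)G'$. So for every $z\le Y_{t-1}$,
$$E[c_t\mathbf 1\{Y_t<z\}\mid\mathcal F_{t-1}]=b_t(z,H_t)\,P(Y_t<z\mid\mathcal F_{t-1}).\tag{6}$$
Under either rule we therefore have
$$E[c_t\mid\mathcal F_{t-1}]=E[C_t\mid\mathcal F_{t-1}],\qquad E[c_t\mid X=Y_t=z,H_t=h]=m_t(z,h).\tag{7}$$
For a first-price round, the first identity is (6) at $z=Y_{t-1}$ and the second is (5).

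Put $\Delta_t=E[C_{t+1}\mid\mathcal F_t]-c_t$. With $Y_t$ and $H_t$ fixed, $\Delta_t$ is nondecreasing in the other coordinates, by (F1) and (F4). Hence
$$\delta_t(x,z,h):=E[\Delta_t\mid X=x,Y_t=z,H_t=h]$$
is nondecreasing in $x$. By (1) and (7), it vanishes at $x=z$.

*Step 3: Decomposing a deviation.* Fix the signal $x$, and condition on it throughout. It suffices to consider pure deviations.

A bid above $b_t(\omega(h),h)$ does no better than that bid, which wins surely. A bid below $b_t(0,h)$ loses surely, as that bid does. So we may assume that the deviator bids $b_t(z_t,H_t)$, where $z_t\in[0,\omega(H_t)]$ is a function of $H_t$. His losing bids do not affect what the remaining opponents observe. He therefore wins in round
$$\tau=\min\{t:Y_t<z_t\},$$
with $\tau=k+1$ if there is no such $t$.

His expected payment in round $t$ is at least $E[c_t\mathbf 1\{\tau=t\}]$. In a second-price round this is an equality. In a first-price round it is an equality where $z_t\le Y_{t-1}$, by (6). Where $z_t>Y_{t-1}$, he wins surely and pays $b_t(z_t,H_t)\ge C_t=E[c_t\mid\mathcal F_{t-1}]$. Telescoping and using (7), his payoff is at most
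$$E[(V-c_\tau)\mathbf 1\{\tau\le k\}]=\sum_{t=1}^kE[(c_{t+1}-c_t)\mathbf 1\{\tau\le t\}]=\sum_{t=1}^kE[\Delta_t\mathbf 1\{\tau\le t\}].\tag{8}$$
The prescribed strategy earns exactly (8), with $\{\tau\le t\}=\{Y_t<x\}$.

*Step 4: Bounding each term.* Condition also on $(Y_t,H_t)$. This fixes $z_1,\dots,z_t$, so $\mathbf 1\{\tau\le t\}$ is nonincreasing in the remaining coordinates. By (F2),
$$E[\Delta_t\mathbf 1\{\tau\le t\}\mid Y_t,H_t]\le\delta_t\,P(\tau\le t\mid Y_t,H_t)\le\max\{\delta_t,0\}=\delta_t\mathbf 1\{Y_t<x\},$$
where $\delta_t=\delta_t(x,Y_t,H_t)$. The prescribed strategy thus maximizes every term of (8). ∎

## B. Proofs for the Positive Results

### B.1 The payment equation and proof of Lemma 1

A bidder with signal $z$ wins round $t$ on the box $W_t(z)=\{Y_t<z<Y_{t-1}\}$. His price is
$$\pi_t(z)=\begin{cases}b_t(Y_t,H_t)&\text{in a second-price round},\\ b_t(\min\{z,Y_{t-1}\},H_t)&\text{in a first-price round}.\end{cases}$$
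This is nondecreasing in $(Y,S)$, and it equals $C_t$ when $Y_{t-1}=z$.

Fix a subset $I$ of the announced rounds. Let $a$ be its largest element, with $a=0$ if $I$ is empty. Fix an interior value $h$ of $(Y_j)_{j\in I}$, and write $\omega=\omega(h)$. Let $\mu_x$ be the measure with density $g(x,\cdot)$ on the remaining coordinates of $(Y,S)$.

For $t>a$ and $0<z<\omega$, let $\gamma_t(z)$ be the density of $Y_t$ at $z$ under $\mu_z$, and set $\gamma_a=0$. Define
$$R_t(z)=\int_{W_t(z)}\pi_t(z)\,d\mu_z,\qquad \bar m_t(z)=E[C_{t+1}\mid X=Y_t=z,\ h].$$
We claim that $R_t(0+)=0$ and
$$R_t'=\gamma_t\bar m_t-\gamma_{t-1}\bar m_{t-1}+\int_{W_t(z)}\pi_t(z)\,\ell\,d\mu_z.\tag{9}$$

The limit at zero holds because payments are bounded and $\mu_z(W_t(z))\to0$. For the derivative, separate the two roles of $z$. By (6) and (7),
$$\int_{W_t(z)}\pi_t(z)\,d\mu_x=\int_{\{Y_t<z\}}c_t\,d\mu_x-\int_{\{Y_{t-1}<z\}}C_t\,d\mu_x .$$
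Differentiating the left side in $x$ gives the last term of (9). Differentiating the right side in $z$, and then setting $x=z$, gives the first two terms. Here we use the second identity in (7) and the fact that $H_t$ contains $h$. Both partial derivatives are continuous, so (9) follows.

Now take $I=\varnothing$ and sum over $t$. Write $R=\sum_tR_t$ and $v(z)=E[V\mid X=Y_k=z]$. Then
$$R'=\gamma_k\,v+\int\pi\,\ell\,d\mu_z.\tag{10}$$

In U, bidders bid $v$, so $\pi=v(Y_k)\mathbf 1\{Y_k<z\}$. In D, the bid solves
$$\mu_z(Y_k<z)\,b_D'=\gamma_k\,(v-b_D),\qquad b_D(0)=v(0),$$
and $\pi=b_D(z)\mathbf 1\{Y_k<z\}$. Direct differentiation gives (10) in both cases.

Finally, $\mathrm{Rev}=n\int_0^1R\,dz=n\int_0^1(1-z)R'\,dz$. This is (4), with $\mathrm{Rev}_0=n\int_0^1(1-z)\gamma_kv\,dz$. ∎

### B.2 Proof of Theorem 1

A *block* is a set of rounds $\{a+1,\dots,e\}$, where $a<e$ are consecutive elements of $J\cup\{0,k\}$. Throughout a block, the record under $B$ is $h=(Y_j)_{j\in J,\,j\le a}$. Format $A$ also announces these signals, so (9) applies to both formats with this $h$.

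We treat the blocks from last to first. The induction hypothesis is
$$\bar m_e^A(z)\ge\bar m_e^B(z)\quad\text{for all }h\text{ and }0<z<\omega.\tag{11}$$
It holds with equality when $e=k$.

Fix $h$. For $t$ in the block, define
$$d_t=R_t^A-R_t^B,\qquad T_t=\sum_{j=t}^e d_j,\qquad P_t=\mu_z(W_t(z)),\qquad \ell_t=E[\ell\mid X=z,W_t(z),h],$$
and set $T_{e+1}=0$.

*Step 1: Three consequences of affiliation.* First, $\ell_t$ is nondecreasing in $t$ by (F1). Indeed, passing from $W_t(z)$ to $W_{t+1}(z)$ moves $Y_t$ from $[0,z]$ to $[z,1]$.

Second, $\pi_t^B(z)=b_t^B(z,h)$ is constant on $W_t(z)$, while $\pi_t^A(z)$ is nondecreasing. By (F2),
$$\int_{W_t(z)}(\pi_t^A-\pi_t^B)\,\ell\,d\mu_z\ge d_t\,\ell_t.\tag{12}$$

Third, let $t>a+1$. Then $\bar m_{t-1}^B=b_t^B(z,h)=R_t^B/P_t$. By (F1),
$$\bar m_{t-1}^A=E[\pi_t^A(z)\mid X=Y_{t-1}=z,h]\le E[\pi_t^A(z)\mid X=z,W_t(z),h]=R_t^A/P_t .$$
Consequently,
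$$\gamma_{t-1}\,(\bar m_{t-1}^A-\bar m_{t-1}^B)\le\gamma_{t-1}\,d_t/P_t.\tag{13}$$
This also holds for $t=a+1$, since $\gamma_a=0$.

*Step 2: The tail sums are nonnegative.* Sum (9) over rounds $t,\dots,e$ and apply (11)–(13). This gives
$$T_t'\ge-\frac{\gamma_{t-1}}{P_t}\,d_t+\sum_{j=t}^ed_j\ell_j .$$
Substituting $d_j=T_j-T_{j+1}$ yields
$$T_t'\ge\Big(\ell_t-\frac{\gamma_{t-1}}{P_t}\Big)T_t+\frac{\gamma_{t-1}}{P_t}\,T_{t+1}+\sum_{j=t+1}^e(\ell_j-\ell_{j-1})\,T_j .$$

Suppose that $T_j\ge0$ for all $j>t$, and let $M=\max|\ell|$. On any interval where $T_t<0$, the inequality gives $T_t'\ge MT_t$. So $\exp(-Mz)\,T_t$ is nondecreasing on that interval. Since $T_t$ is continuous and $T_t(0+)=0$, it cannot become negative. By downward induction, $T_t\ge0$ for every $t$ in the block.

*Step 3: Passing to the preceding block.* Suppose $a\ge1$, and let $z\uparrow\omega$, where $\omega$ is the value of $Y_a$. The events $W_j(z)$ with $j>a+1$ become null, and $W_{a+1}(z)$ gets full measure. Also $\pi_{a+1}(z)\to C_{a+1}$. So $T_{a+1}\ge0$ implies
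$$E[C_{a+1}^A-C_{a+1}^B\mid X=\omega,\ h]\ge0 .$$
The record $h$ consists of the preceding block's record together with $Y_a=\omega$. This inequality is therefore (11) for the preceding block.

*Step 4: Summing.* Integrate $T_{a+1}(z)\ge0$ over the records with $\omega(h)>z$, and add over blocks. The result is the excess expected payment of signal $z$ under $A$, multiplied by the density of $X$ at $z$. ∎

### B.3 Proof of Proposition 2

Let $m_t$ and $H_t$ refer to SA, and let $m_t^+$ refer to SA with $S$ published. We claim that
$$E[m_t^+(z,h,S)\mid X=x,\ Y_t=z,\ H_t=h]\ge m_t(z,h)\quad\text{for all }x\ge z.\tag{14}$$
By (F1), it suffices to take $x=z$. For $t=k$, both sides then equal $E[V\mid X=Y_k=z,H_k=h]$.

For $t<k$, the left side is
$$E[m_{t+1}^+(Y_{t+1},H_{t+1},S)\mid X=Y_t=z,\ H_t=h].$$
Here $H_{t+1}=(h,z)$, because round $t$ is announced. Condition further on $Y_{t+1}\le z$ taking a given value, and apply (14) for round $t+1$. The expression is then at least
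$$E[m_{t+1}(Y_{t+1},H_{t+1})\mid X=Y_t=z,\ H_t=h]=m_t(z,h).$$
This proves (14). The winner of round $t$ has $X\ge Y_t$, so (14) compares his expected prices under the two formats. ∎

## C. Proof of Theorem 2

Throughout, $n=3$ and $k=2$.

### C.1 A first-order formula

Let $S$ be uniform, independent of the signals, and irrelevant to values. Give the bidders' signals the density
$$f_\varepsilon=\frac{1+\varepsilon x_1x_2x_3}{1+\varepsilon/8},\qquad\varepsilon\ge0.$$
It is affiliated, since $\partial_1\partial_2\log f_\varepsilon=\varepsilon x_3/(1+\varepsilon x_1x_2x_3)^2\ge0$.

As $\varepsilon\to0$, all conditional densities and reverse hazard rates lie within a factor $1+O(\varepsilon)$ of their values at $\varepsilon=0$. By (1)–(3) and the equation for $b_D$, payments converge boundedly to their values $\pi^0$ at $\varepsilon=0$. Since $\partial_xf_\varepsilon=\varepsilon y_1y_2/(1+\varepsilon/8)$, Lemma 1 gives
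$$\mathrm{Rev}(A)-\mathrm{Rev}(B)=3\varepsilon(\Lambda^A-\Lambda^B)+o(\varepsilon),\qquad\Lambda=E^0[(1-X)\,\pi^0\,Y_1Y_2].\tag{15}$$
Here $E^0$ refers to independent uniform signals, under which $(Y_1,Y_2)$ has density 2.

### C.2 Announcing the winning bid

For an integer $N\ge2$, take
$$u=Nx+(1-x)^N\max\{y_1,y_2\}^2 .$$
This satisfies Assumption 1.

Let $\varepsilon=0$. A bidder with signal $y$ bids $Ny+(1-y)^Nz^2$ in the second round of SA, after the announcement $z$. In SN he bids the average of this over $z\in[y,1]$. The difference between the two bids is
$$\varphi(y,z)=(1-y)^N\Big(z^2-\frac{1+y+y^2}{3}\Big).$$
By (1), the first-round bids of signal $z$ differ by $z^{-1}\int_0^z\varphi(y,z)\,dy$.

Insert these differences in (15) and integrate out $X$. This gives
$$\Lambda^{\mathrm{SA}}-\Lambda^{\mathrm{SN}}=\iint_{y<z}\varphi(y,z)\Big[yz\big((1-y)^2-(1-z)^2\big)+\tfrac12z^2(1-z)^2\Big]dy\,dz .$$
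The first term in brackets comes from round 2, and the second from round 1.

The right side has the form $\int_0^1(1-y)^NQ(y)\,dy$, where $Q$ is continuous and does not depend on $N$. Moreover,
$$Q(0)=\tfrac12\int_0^1\big(z^2-\tfrac13\big)z^2(1-z)^2\,dz=\tfrac12\Big(\frac1{105}-\frac1{90}\Big)<0 .$$
Since $(N+1)\int_0^1(1-y)^NQ(y)\,dy\to Q(0)$, the difference is negative for large $N$. Fix such an $N$ and take $\varepsilon>0$ small. Part 1 follows from (15).

### C.3 Publishing the seller's signal

*Step 1: The model.* Let $\xi(s)=2s-1$, and define
$$f_0(x)\propto\exp(\beta x_1x_2x_3+x_1x_2+x_1x_3+x_2x_3),\qquad\chi(x)=1-(1-x_1x_2x_3)^{10}\prod_{i=1}^3(1-x_i^{10}).$$
The function $\chi$ is symmetric and nondecreasing, with values in $[0,1]$. Take
$$f(x,s)=f_0(x)\big(1+\eta\,\xi(s)\chi(x)\big),\qquad V=1+NX+(1-X)^N\xi(S).$$
We will choose $\beta>0$ large, then $N\ge2$ large, and then $\eta>0$ small.

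The cross partials of $\log f$ between two bidders' signals are at least $1-O(\eta)$. Those between $s$ and $x_i$ equal $2\eta\,\partial_i\chi/(1+\eta\xi\chi)^2\ge0$. So Assumption 1 holds for small $\eta$.

For every $\eta$, the bidders' signals have marginal density $f_0$. Write $E_0$ for expectation under $f_0$, and set
$$\bar\chi(y)=E_0[\chi\mid X=Y_2=y],\qquad\chi_1(z)=E_0[\chi\mid X=Y_1=z],\qquad\chi_2(z)=E_0[\chi\mid X_{(2)}=z].$$

*Step 2: The revenue difference.* Put $\alpha(y)=(1-y)^N$, and note that $\int\xi=0$ and $\int\xi^2=1/3$.

The second-round bid of signal $y$ is $1+Ny+\alpha(y)\xi(S)$ when $S$ is published. It is $1+Ny+\eta\,\alpha(y)\bar\chi(y)/3$ when $S$ is not published. Publication therefore changes the expected second price by
$$\frac\eta3\,E_0\big[\alpha(X_{(3)})\big(\chi-\bar\chi(X_{(3)})\big)\big].$$

The first price is the bid of $X_{(2)}$. Given $X_{(2)}=z$, the signal $S$ has density $1+\eta\xi(s)\chi_2(z)$. Given $X=Y_1=z$ and $S=s$, the law of $Y_2$ is its $E_0$-law reweighted by
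$$1+\eta\,\xi(s)\big(\chi(z,z,Y_2)-\chi_1(z)\big)+O(\eta^2).$$
Apply (1) and integrate over $s$. Conditional on $X_{(2)}=z$, publication changes the expected first price by
$$\frac\eta3\,E_0\big[\alpha(Y_2)\,\Theta(z,Y_2)\mid X=Y_1=z\big]+O(\eta^2),$$
uniformly in $z$, where
$$\Theta(z,y)=\chi(z,z,y)+\chi_2(z)-\chi_1(z)-\bar\chi(y).$$

Define
$$G(z)=\int_z^1\!\int_0^zf_0(x,z,y)\,dy\,dx,\qquad F(z)=\int_0^zf_0(z,z,y)\,dy .$$
The density of $X_{(2)}$ is $6G$. Adding the two rounds, revenue changes by
$$2\eta\int_0^1(1-y)^NK(y)\,dy+O(\eta^2),\tag{16}$$
where
$$K(y)=\iint_{y<x_2<x_1}f_0(x_1,x_2,y)\big(\chi(x_1,x_2,y)-\bar\chi(y)\big)\,dx_1dx_2+\int_y^1f_0(z,z,y)\frac{G(z)}{F(z)}\,\Theta(z,y)\,dz .$$
The ratio $G/F$ is bounded, so $K$ is continuous. It depends on neither $N$ nor $\eta$.

*Step 3: $K(0)<0$ for large $\beta$.* The normalizing constant of $f_0$ does not affect the sign, so we drop it. The first term of $K(0)$ is then at most $e$. Also $\bar\chi(0)=\int_0^1x^{10}\,dx=1/11$, and $\Theta\le2$ everywhere.

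At $z=2/3$,
$$\chi(z,z,0)+1-\chi(z,z,z)-\tfrac1{11}\le2\big(\tfrac23\big)^{10}+\big(\tfrac{19}{27}\big)^{10}-\tfrac1{11}<-0.02 .$$
By continuity, the left side stays below $-0.02$ on a closed interval $Z\subset(0,1)$ centered at $2/3$.

Let $\tilde Y$ have density proportional to $f_0(z,z,y)$ on $[0,z]$, that is, proportional to $\exp((\beta z^2+2z)y)$. As $\beta\to\infty$, $\tilde Y\to z$ in probability, uniformly for $z\in Z$. Hence $\chi_1(z)\to\chi(z,z,z)$ uniformly on $Z$. Since $\chi_2\le1$, we obtain $\Theta(z,0)\le-0.01$ on $Z$ for large $\beta$.

It remains to show that the weight on $\Theta(z,0)$ concentrates on $Z$. That weight is
$$w(z)=e^{z^2}\,\frac{G(z)}{F(z)}=e^{z^2}\int_z^1E\Big[\exp\big((x-z)(\beta z\tilde Y+z+\tilde Y)\big)\Big]dx\le e^3\exp\big(\beta z^2(1-z)\big).$$
The function $z^2(1-z)$ has its unique maximum on $[0,1]$, equal to $4/27$, at $z=2/3$. Choose $\kappa\in(0,2/27)$ such that $z^2(1-z)\le4/27-2\kappa$ outside $Z$.

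Next choose $r>0$ so small that $[2/3-r,2/3+r]\subset Z$ and
$$(x-z)zy\ge4/27-\kappa\quad\text{whenever }|z-2/3|\le r,\ \ 1-r\le x\le1,\ \ z-r\le y\le z .$$
For large $\beta$ we have $P(\tilde Y\ge z-r)\ge1/2$ on $Z$. So $\int_Zw\ge r^2e^{\beta(4/27-\kappa)}$. Therefore
$$K(0)\le e+2e^3\,e^{\beta(4/27-2\kappa)}-0.01\,r^2\,e^{\beta(4/27-\kappa)},$$
which is negative for large $\beta$.

*Step 4: Conclusion.* Fix such a $\beta$. As in Appendix C.2, the integral in (16) is negative for large $N$. Fix such an $N$ and take $\eta$ small. Publishing $S$ then strictly lowers revenue, which proves part 2. ∎

## D. Proof of Theorem 3

*Step 1: The five inequalities.* Theorem 1 gives $\mathrm{FN}\preceq\mathrm{FA}$, $\mathrm{FA}\preceq\mathrm{SA}$ and $\mathrm{FN}\preceq\mathrm{SN}$.

In FN we have $b_t(z)\le m_t(z)=b_{t+1}(z)$ for $t<k$. So the payment of signal $z$ is nondecreasing in $Y$ on the box $\{Y_k<z\}$. In D it is constant on that box. By (10) and (F2),
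$$(R^{\mathrm{FN}}-R^{\mathrm D})'\ge E[\ell\mid X=z,\ Y_k<z]\,(R^{\mathrm{FN}}-R^{\mathrm D}).$$
The difference starts at zero, so it stays nonnegative by the argument in Step 2 of Appendix B.2. Hence $\mathrm D\preceq\mathrm{FN}$.

In SN, the price in round $t$ is $b_t(X_{(t+1)})$. For $t<k$, given $X_{(t+1)}=z$, the next price has expectation
$$E[C_{t+1}\mid X=z,\ Y_{t+1}<z<Y_t]\ge E[C_{t+1}\mid X=Y_t=z]=b_t(z),$$
by (F1). Expected prices are therefore nondecreasing. The last price is $v(X_{(k+1)})$, which is the price of every unit in U. Hence $\mathrm{SN}\preceq\mathrm U$.

*Step 2: Two more examples.* We use (15), with $n=3$ and $k=2$. Bids are linear in $u$, so we can compute the contributions of $u=x$ and $u=\max\{y_1,y_2\}$ separately. The table lists the bids of signal $x$ at $\varepsilon=0$, where $y_1$ is the announced signal. Its last column uses $\int_0^1(1-x)x^j\,dx=1/((j+1)(j+2))$.

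| $u$ | Format | Bids | $E^0[\pi^0Y_1Y_2\mid X=x]$ | $5040\,\Lambda$ |
|---|---|---|---|---|
| $x$ | FN, FA | $x/3$, then $x/2$ | $x^3/4-x^5/6$ | 43 |
| $x$ | SN, SA | $x/2$, then $x$ | $x^3/3-7x^5/30$ | 56 |
| $x$ | U | $x$ | $x^3/3-x^5/5$ | 60 |
| $\max\{y_1,y_2\}$ | FA | $2x/3$, then $y_1$ | $x^2/3-x^5/6$ | 120 |
| $\max\{y_1,y_2\}$ | U | $(1+x)/2$ | $x^2/4+x^3/6-x^4/8-x^5/10$ | 114 |

First take $u=x$ and $\varepsilon$ small. The table shows that SA strictly beats FA, SN strictly beats FN, and U strictly beats SN.

In this example FN also strictly beats D. At $\varepsilon=0$, the two formats have the same expected payment for each signal $x$, by (10). Conditional on winning, the payment in D is constant. The payment in FN is $x/3$ when $Y_1<x$ and $x/2$ when $Y_2<x<Y_1$. The conditional means of $Y_1Y_2$ on these two events are $x^2/4$ and $x(1+x)/4$. So $\Lambda^{\mathrm{FN}}>\Lambda^{\mathrm D}$.

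Next take $u=x+3\max\{y_1,y_2\}$. Then
$$5040\,\Lambda^{\mathrm{FA}}=43+360=403,\qquad5040\,\Lambda^{\mathrm U}=60+342=402 .$$
For small $\varepsilon$, FA strictly beats U, and hence also FN.

*Step 3: Completeness.* By Step 2, each of the five inequalities is strict in some model. So no comparison that they imply can be reversed.

The remaining pairs have one format in $\{\mathrm{FA},\mathrm{SA}\}$ and the other in $\{\mathrm{SN},\mathrm U\}$. In the last example of Step 2, revenues satisfy
$$\mathrm{SA}\ge\mathrm{FA}>\mathrm U\ge\mathrm{SN}.$$
In the example of Appendix C.2, they satisfy
$$\mathrm U\ge\mathrm{SN}>\mathrm{SA}\ge\mathrm{FA}.$$
Each of these four pairs is therefore strictly ordered one way in one model and the other way in another. ∎
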